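\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Tight and overtwisted branched covers via dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which Reeb flows on closed three-manifolds have only tight branched covers along their closed orbits. We show that a flow has this property if every closed orbit of finite order in the fundamental group is irrationally elliptic; nothing is required of the branch link. For Kupka--Smale flows we prove the converse: one hyperbolic orbit of finite order forces an overtwisted branched cover. For a generic contact form, therefore, all these covers are tight exactly when no periodic orbit is contractible.
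\end{abstract}

\maketitle

\section{Branched covers and Reeb dynamics}

Background on contact structures and convex surfaces can be found in \cite{Gei08}, and on three-manifolds and their groups in \cite{AFW15}.

Throughout, $M$ is a closed connected oriented three-manifold with a positive contact form $\alpha$, contact structure $\xi=\ker\alpha$ and Reeb field $X$. A \emph{closed orbit} is an embedded periodic orbit of $X$. It has \emph{finite order} if one of its iterates is contractible. It is \emph{hyperbolic} if the eigenvalues of its linearized return map lie off the unit circle, and \emph{irrationally elliptic} if they lie on the circle and are not roots of unity. The form is \emph{nondegenerate} if every closed orbit is of one of these two kinds. It is \emph{Kupka--Smale} if, in addition, the stable and unstable manifolds of the hyperbolic orbits meet transversally. This condition is $C^\infty$-generic.

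A \emph{branched cover} along a transverse link $L$ is the completion $p:N\to M$ of a finite connected cover of $M\setminus L$. The cover may be irregular, and it may be unbranched over some or all of $L$. It carries a natural contact structure $\xi^p$ \cite{Gon87}. We call $L$ \emph{branch-tight} if all the $\xi^p$ are tight, and we call $\alpha$ \emph{branch-tight} if every link of closed orbits is.

Etnyre and Ghrist \cite[Theorems 3.1 and 3.4]{EG99} used the work of Hofer, Wysocki and Zehnder to prove that a link $L$ of closed orbits is branch-tight in three situations:
\begin{enumerate}
\item no closed orbit has finite order, and the flow is integrable near $L$;
\item $\alpha$ is nondegenerate, no hyperbolic orbit has finite order, and the flow is integrable near $L$;
\item no closed orbit has finite order, and the flow is structurally stable.
\end{enumerate}
This raises a question: \emph{which contact forms are branch-tight?} Later work on contact branched covers has mostly used braids and open books. Harvey, Kawamuro and Plamenevskaya \cite{HKP09} treated cyclic covers, Ito and Kawamuro \cite{IK} gave criteria in terms of fractional Dehn twist coefficients, and Casals and Etnyre \cite{CE} found a link whose covers include all contact three-manifolds. On the dynamical side, universal tightness has been proved for contact structures associated with pseudo-Anosov monodromies and flows \cite{CH13,BSZ}. We know of no earlier necessary condition on the flow for $\alpha$ to be branch-tight.

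We answer the question for Kupka--Smale forms: \emph{such a form is branch-tight if and only if no hyperbolic orbit has finite order} (Theorem~\ref{main}). The rest of this section collects the dynamical results we need. In \S2 we prove tightness, without integrability, stability or genericity assumptions. In \S3 we obtain overtwisted covers from essential punctured spheres. This settles the question when $\pi_1(M)$ is infinite, for every flow with a Birkhoff section. In \S4 we treat finite fundamental group, where the obstruction is an inequality between linking numbers. The argument of \S2 is a limiting argument of a familiar kind, and the main novelty is the converse. We do not obtain a complete classification without the Kupka--Smale condition; see Remark~\ref{open}.

\subsection{Closed orbits and surfaces of section}

We need a version of the theorems of \cite{Hof93,HWZ96} that includes a bound on the period. It is a standard consequence of contact homology.

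\begin{thm}\label{hofer}
Let $\beta$ be an overtwisted contact form on a closed three-manifold. There is a constant $C$ such that every nondegenerate form $F\beta$, with $F>0$, has a contractible periodic orbit of period at most $C\max F$ whose linearized return map has positive real eigenvalues.
\end{thm}

\begin{proof}
We may assume that $\beta$ is nondegenerate. The contact homology algebra, constructed in \cite{Par19}, vanishes for overtwisted structures \cite{Yau06}. So $\partial x=1$ for some chain $x$ of $\beta$. Let $A$ bound the actions of the monomials in $x$. If $F<1$, the cobordism map to the complex of $F\beta$ is a unital chain map that does not increase action. Hence $\partial y=1$ for a chain $y$ of $F\beta$ of action at most $A$. By the Leibniz rule, only a single generator can have a constant term in its differential. Such a generator bounds a holomorphic plane, so it is contractible. It also has odd degree, which in dimension three means that its eigenvalues are positive. Rescaling $F$ gives the claim with $C=2A$.
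\end{proof}

A \emph{Birkhoff section} is a compact immersed surface that meets every orbit segment of some fixed length, whose boundary covers a link $L_0$ of closed orbits, and whose interior is embedded in $M\setminus L_0$ transversally to $X$.

\begin{thm}[Contreras and Mazzucchelli \cite{CM22}]\label{birkhoff}
The Reeb flow of a Kupka--Smale form has a Birkhoff section.
\end{thm}

The last two theorems of this section are needed only for finite fundamental group.

\begin{thm}\label{sphere-facts}
Let $\alpha$ be a nondegenerate tight contact form on $S^3$.
\begin{enumerate}
\item \textup{(Hofer, Wysocki and Zehnder \cite{HWZ03})} There is a finite set $\mathcal P$ of closed orbits of self-linking number $-1$, at least one of them of Conley--Zehnder index $3$, whose complement is foliated by punctured spheres transverse to $X$. At least one leaf is the interior of a disk spanning a member of $\mathcal P$.
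\item \textup{(Hryniewicz and Salom\~ao \cite[Theorem 1.3]{HS11})} Suppose that a closed orbit is unknotted, has self-linking number $-1$ and index at least $3$, and has nonzero linking number with all other closed orbits. Then it is the binding of an open book whose pages are disks and global surfaces of section.
\item \textup{(Contreras and Oliveira \cite[Theorem B and its corollary]{CO})} If $\alpha$ is Kupka--Smale, then every hyperbolic orbit has a homoclinic orbit.
\end{enumerate}
\end{thm}

\begin{thm}[Hutchings and Taubes \cite{HT09}; see also \cite{CHHL23}]\label{two}
A nondegenerate form on $M$ has no hyperbolic orbit if and only if it has exactly two closed orbits.
\end{thm}

\section{Tight branched covers}

The pull-back of $\alpha$ to a branched cover is not smooth. In suitable coordinates, however, it is regular enough for Theorem~\ref{hofer} to apply.

\subsection{A model for the branching}

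Near a component of a transverse link $L$, choose coordinates $(\phi,\rho,\theta)$ on $S^1\times D^2$ in which $\xi$ is the kernel of $\lambda=d\phi+\rho^2d\theta$. Near a component of its preimage, a branched cover is described by integers $l,m\geq1$ and $k$. We choose the coordinates $(\phi',\rho',\theta')$ upstairs so that $p$ is given by
\begin{equation}\label{model}
\phi=l\phi',\qquad \theta=m\theta'+k\phi',\qquad \rho^2=\frac{l\rho'^2}{m-k\rho'^2}.
\end{equation}
With $\lambda'=d\phi'+\rho'^2d\theta'$, we then have
\begin{equation}\label{pull}
p^*\lambda=\frac{lm}{m-k\rho'^2}\,\lambda' .
\end{equation}
So $p^*\xi$ extends smoothly across $p^{-1}(L)$. The extension is the usual contact branched cover $\xi^p$, and up to contactomorphism it does not depend on the choices made (see \cite[\S3.2]{IK}). A composition of maps of the form \eqref{model} is again of this form. Thus if $L$ is branch-tight, so are its sublinks and its preimage in any branched cover along $L$.

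\begin{lem}\label{regular}
Let $L$ be a link of closed orbits. The coordinates can be chosen so that $p^*\alpha=F\beta$, where $\beta$ is a smooth contact form for $\xi^p$ and $F$ is a positive $C^1$ function, smooth off $p^{-1}(L)$. Moreover:
\begin{enumerate}
\item the Reeb field $\tilde X$ of $F\beta$ is continuous, and its integral curves project to orbits of $X$;
\item near a component of $p^{-1}(L)$ that covers an irrationally elliptic orbit, $F$ is $C^2$, and this component is an irrationally elliptic orbit of $\tilde X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be a component of $L$, and take $\phi$ proportional to time along $\gamma$. Write $\alpha=f\lambda$. Since $\gamma$ is an orbit, $f=T+O(\rho^2)$ for a constant $T>0$.

If $\gamma$ is irrationally elliptic, we can arrange more. There is a loop $A_\phi\in SL_2(\R)$ of changes of frame that turns the linearized flow along $\gamma$ into a rotation at constant speed. For $w\in\R^2$, the map $(\phi,w)\mapsto(\phi,A_\phi w)$ pulls $\lambda$ back to $\lambda+q_\phi(w)\,d\phi$, where $q_\phi$ is a quadratic form. Hence
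\[
(\phi,w)\longmapsto\Bigl(\phi,\ A_\phi w\big/\sqrt{1-q_\phi(w)}\Bigr)
\]
preserves $\xi$ near $\gamma$ and realizes this change of frame. The linearized flow is generated by the quadratic part of $1/f$, so in the new coordinates
\[
f=T+c\rho^2+O(\rho^3)
\]
for a constant $c$. The rotation number of $\gamma$ is $\vartheta=-c/T$.

Take $\beta=\lambda'$ near $p^{-1}(L)$. By \eqref{pull}, $F=lm\,(f\circ p)/(m-k\rho'^2)$. In Cartesian coordinates, $p$ differs by smooth factors from the map $w\mapsto w^m/|w|^{m-1}$, which is homogeneous of degree one. So if a smooth function is $O(\rho^j)$, the derivatives of order $i\le j$ of its pull-back are $O(\rho'^{\,j-i})$. Also $\rho^2$ pulls back to a smooth function. It follows that $F$ is $C^1$, with $dF=0$ along $p^{-1}(L)$. In the irrationally elliptic case $F$ is $C^2$, and
\[
F=lT+\frac{l(cl+kT)}{m}\,\rho'^2+O(\rho'^3).
\]
The rotation number upstairs is then $(l\vartheta-k)/m$, which is irrational. This proves (2).

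The field $\tilde X$ is determined by $F$ and $dF$, so it is continuous. It lifts $X$ off $p^{-1}(L)$, and along $p^{-1}(L)$ it equals $\partial_{\phi'}/(lT)$, which also lifts $X$. An orbit of $X$ outside $L$ never reaches $L$, so an integral curve of $\tilde X$ either avoids $p^{-1}(L)$ or lies in it. This proves (1).
\end{proof}

\subsection{Tight branching over arbitrary orbits}

\begin{thm}\label{tight}
Suppose that every closed orbit of finite order is irrationally elliptic; for instance, suppose that there is none. Then every branched cover along every link of closed orbits is universally tight.
\end{thm}

\begin{proof}
The group $\pi_1(N)$ is residually finite, and finite covers of $N$ are again branched covers of $M$. So it is enough to prove tightness. Suppose that $\xi^p$ is overtwisted, and write $p^*\alpha=F\beta$ as in Lemma~\ref{regular}. Let $Z$ be the preimage of those components of $L$ that are not irrationally elliptic. Choose smooth functions $F_n$, with $F_n\beta$ nondegenerate, that converge to $F$ in $C^1(N)$ and in $C^2_{\rm loc}(N\setminus Z)$. The Reeb fields $X_n$ of $F_n\beta$ converge uniformly to $\tilde X$.

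By Theorem~\ref{hofer}, each $X_n$ has a contractible periodic orbit $\gamma_n$ with positive eigenvalues, and the periods are bounded above. They are also bounded away from zero, since $\tilde X$ does not vanish. A subsequence therefore converges uniformly to a contractible periodic orbit $\gamma$ of $\tilde X$.

The projection of $\gamma$ is an iterate of a closed orbit of finite order, which is irrationally elliptic by hypothesis. In particular $\gamma$ avoids $Z$. So $X_n\to\tilde X$ in $C^1$ near $\gamma$, and the eigenvalues of $\gamma$ are real. But if $\gamma$ avoids $p^{-1}(L)$, its linearized return map is that of its projection, an irrational rotation. If $\gamma$ lies in $p^{-1}(L)$, the return map is an irrational rotation by Lemma~\ref{regular}(2). In both cases we have a contradiction.
\end{proof}

Theorem~\ref{tight} contains the three results of \cite{EG99} listed in \S1.

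\begin{ex}[geodesic flows]
Take any Riemannian metric without contractible closed geodesics on a closed oriented surface of positive genus. Every branched cover of the unit tangent bundle along closed orbits of the geodesic flow is universally tight. The geodesics may be degenerate, and the flow need not be integrable or structurally stable.
\end{ex}

\section{Overtwisted branched covers}

We first give a topological condition on a transverse link that guarantees an overtwisted cover. We then show that an orbit of finite order produces a link satisfying it.

\subsection{Branching over punctured spheres}

A subgroup $H$ of a group $G$ is \emph{separable} if it is an intersection of subgroups of finite index.

\begin{lem}\label{separable}
Let $E$ be a compact orientable irreducible three-manifold whose boundary is a nonempty union of incompressible tori. A subgroup $H<\pi_1(E)$ generated by finitely many peripheral elements is separable.
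\end{lem}

\begin{proof}
We may assume that $H$ has infinite index. If $E$ is Seifert fibered or hyperbolic, all finitely generated subgroups are separable, by theorems of Scott, Agol and Wise (see \cite{AFW15}). Otherwise, Sun \cite[Theorem 1.3 and \S3]{Sun20} proves that $H$ is separable if and only if its spirality character is trivial. This character is induced by a homomorphism on the first homology of a subgraph of $\mathcal T/H$, where $\mathcal T$ is the Bass--Serre tree of the torus decomposition of $E$. Peripheral elements fix vertices of $\mathcal T$, so $H$ is generated by elements with fixed points. Hence $\mathcal T/H$ is a tree and the character is trivial.
\end{proof}

We use two facts due to Giroux \cite{Gir91,Gir01}. Let $S$ be a closed connected oriented surface in a contact manifold, and let $\beta$ be the restriction of a contact form to $S$. First, $S$ is convex if and only if there is a function $u$ on $S$ with
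\begin{equation}\label{convex}
u\,d\beta+\beta\wedge du>0,
\end{equation}
and then $\{u=0\}$ is a dividing set. Second, if the dividing set is disconnected and one of its components bounds a disk in $S$, the contact structure is overtwisted.

\begin{prop}\label{spheres}
Let $L$ be a transverse link with irreducible exterior in a closed contact three-manifold $M$. Suppose that an embedded sphere $S$ meets $L$ transversally in at least three points, and that $\pi_1(S\setminus L)\to\pi_1(M\setminus L)$ is injective. Then $L$ is not branch-tight.
\end{prop}

\begin{proof}
Isotope $S$ so that near each point of $S\cap L$ it is a disk $\{\phi=\text{const}\}$. On these disks we may take $\beta=\rho^2d\theta$, so the characteristic foliation has a nondegenerate source or sink there. A small perturbation away from these points makes the foliation Morse--Smale, and hence makes $S$ convex.

Choose $u$ satisfying \eqref{convex}. Near a point of $S\cap L$, the left side of \eqref{convex} is $(2u-\rho u_\rho)\rho\,d\rho\wedge d\theta$. So $u$ is nonzero at that point, and cutting off in a small disk makes $u$ constant near it without violating \eqref{convex}. By \eqref{model}, the pull-backs of $\beta$ and $u$ to any branched cover are now smooth and satisfy \eqref{convex}. Thus $p^{-1}(S)$ is convex, and is divided by the preimage of $\Gamma=\{u=0\}$.

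If $\Gamma$ is disconnected, $\xi$ itself is overtwisted. Otherwise $\Gamma$ cuts $S$ into disks $D$ and $D'$, where $D'$ contains at least two points of $L$. Put the base point on $\Gamma$ and let $H=\pi_1(D\setminus L)$. The quotient of $\pi_1(S\setminus L)$ by the normal closure of $H$ is a nontrivial free group, so $H\ne\pi_1(S\setminus L)$.

The exterior of $L$ has nonabelian fundamental group, so it is not a solid torus and its boundary is incompressible. Since $H$ is generated by meridians, Lemma~\ref{separable} gives a subgroup of finite index in $\pi_1(M\setminus L)$ that contains $H$ but does not contain $\pi_1(S\setminus L)$. Let $p$ be the corresponding branched cover, and let $\tilde S$ be the component of $p^{-1}(S)$ through the base point. Then $\tilde S$ has degree at least two over $S$, and it contains a disk that maps homeomorphically onto $D$. The boundary of this disk is a dividing curve of degree one over $\Gamma$, so it is not the only dividing curve of $\tilde S$. Hence $\xi^p$ is overtwisted.
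\end{proof}

\begin{remark}
The hypothesis involves only the smooth type of $L$. For example, every transverse representative of a knot in $S^3$ with an essential Conway sphere has an overtwisted branched cover.
\end{remark}

\subsection{Birkhoff sections and connected sums}

Proposition~\ref{spheres} says nothing about spheres with at most two punctures. We now eliminate these by adding orbits to the link.

Suppose that $X$ has a Birkhoff section, and let $L$ be a link of closed orbits containing its boundary. Blow up $L$ using polar coordinates. This gives a compact manifold $E$, the exterior of $L$, on which $X$ and $d\alpha$ extend smoothly. The flow preserves each boundary torus, where it covers the flow on the corresponding component of $L$.

\begin{lem}\label{fibration}
The manifold $E$ fibers over the circle with connected fibers that are everywhere transverse to $X$.
\end{lem}

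\begin{proof}
This is the Schwartzman--Fried argument \cite{Fri82}. The section lifts to a compact immersed surface in $E$, transverse to $\partial E$. Let $\eta_0$ be a closed one-form dual to it. By compactness, the integral of $\eta_0$ over an interior orbit segment differs by a bounded amount from the number of times the segment crosses the section. So for large $s$ this integral is at least $1$ on all interior segments of length $s$, and by continuity on all segments of length $s$. The average of the pull-backs of $\eta_0$ by the flow over $[0,s]$ is a closed form with integer periods that is positive on $X$. A multiple of it defines the fibration.
\end{proof}

Let $\Sigma$ be a fiber. The return map preserves $d\alpha|_\Sigma$, which is an area form on the interior of $\Sigma$.

We use the following form of the Poincar\'e--Birkhoff theorem, due to Ker\'ekj\'art\'o (see \cite{Gui94}). Let $g$ be a lift, to the universal cover, of a homeomorphism of the closed annulus isotopic to the identity. Suppose that $g$ moves the two boundary lines in opposite directions, and that every essential simple closed curve in the open annulus meets its image. Then $g$ has a fixed point.

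\begin{lem}\label{prime}
Suppose that $\chi(\Sigma)<0$. There is a link of closed orbits $L'\supset L$ with the following property. Let $p:N\to M$ be a branched cover along $L$, and let $S\subset N$ be a sphere meeting $p^{-1}(L')$ transversally in at most two points. Then $S$ bounds a ball whose intersection with $p^{-1}(L)$ is empty or a single arc.
\end{lem}

\begin{proof}
\emph{Choice of $L'$.} The orbit space of the flow on the universal cover $\tilde E$ is the universal cover $\tilde\Sigma$. The group $\pi_1(E)$ acts on it by lifts of powers of the return map. Give $\Sigma$ a hyperbolic metric with geodesic boundary. By Nielsen's theorem, the action extends to the closed disk obtained by adding to $\tilde\Sigma$ its limit set. Boundary planes of $\tilde E$ correspond to boundary lines of $\tilde\Sigma$.

Fix a boundary torus of $E$ and a plane $\Pi$ over it. Let $\Lambda$ be the corresponding line, $P\cong\Z^2$ its stabilizer, $\mu\in P$ the meridian, and $c$ a generator of $P\cap\pi_1(\Sigma)$. Removing the endpoints of $\Lambda$ from the disk leaves a strip. One of its boundary lines is $\Lambda$; call the other the outer line. The group $P$ acts on the strip, and the quotient by $c$ is a closed annulus $\mathbb A$. Translation numbers on $\Lambda$ and on the outer line define homomorphisms
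\[
\tau_0,\tau_1:P\to\R,\qquad \tau_0(c)=\tau_1(c)=1 .
\]
A fixed point of $\mu$ on $\Lambda$ would give a meridional periodic orbit on the boundary torus. There is no such orbit, because the flow on the torus covers the flow on a component of $L$. Hence $\tau_0(\mu)\neq0$.

Suppose that $\tau_1(\mu)=0$. Then $\tau_0$ and $\tau_1$ are linearly independent, so there is $g\in P$ with $\tau_0(g)\tau_1(g)<0$. In particular, $g$ is not a power of $\mu$. An essential simple closed curve in the interior of $\mathbb A$ cobounds with $\Lambda/c$ a region of finite area. Since $g$ preserves area, the curve meets its image. By the Poincar\'e--Birkhoff theorem, $g$ has a fixed point in the strip, necessarily in the interior of $\tilde\Sigma$. So there is a closed orbit $\delta$ in $M\setminus L$ with a lift to $\tilde E$ that is invariant under $g$.

Let $L'$ consist of $L$ and one such orbit $\delta$ for each boundary torus with $\tau_1(\mu)=0$.

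\emph{Verification.} The exterior $E_N$ of $p^{-1}(L)$ is a finite cover of $E$. It is therefore irreducible and has incompressible boundary. If $S$ misses $p^{-1}(L)$, it bounds a ball in $E_N$. It cannot meet $p^{-1}(L)$ exactly once. So assume that it meets $p^{-1}(L)$ twice. It then misses the preimages of the orbits $\delta$.

The sphere determines an incompressible annulus in $E_N$. Lift this annulus to a strip in $\tilde E$ joining boundary planes $\Pi$ and $\Pi'$. We may assume that $\Pi$ is one of the planes chosen above. The strip is invariant under $\mu^m$ for some $m\geq1$. If $\Pi'=\Pi$, the annulus is homotopic into the boundary, and hence is boundary-parallel \cite[\S5]{Wal68}. In that case $S$ bounds a ball meeting $p^{-1}(L)$ in one arc, as required.

Suppose that $\Pi'\neq\Pi$. Then $\mu^m$ preserves a second boundary line of $\tilde\Sigma$ and fixes its endpoints, which lie on the outer line. So $\tau_1(\mu)=0$, and $g$ and $\delta$ were chosen for this torus. In $\tilde E/P$, the strip projects to a compact singular annulus. One of its ends is the curve $\mu^m$ on the torus $\Pi/P$, and the other end is on a different boundary component. The algebraic intersection number of this annulus with a loop in the class $g$ is therefore, up to sign, the intersection number of $\mu^m$ and $g$ on the torus. This is nonzero. But a lift of $\delta$ gives a loop in the class $g^{\pm1}$, and it misses the annulus because $S$ misses $p^{-1}(\delta)$. This is a contradiction.
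\end{proof}

\subsection{Overtwisted branching over orbits of finite order}

\begin{thm}\label{finite-order}
Suppose that $X$ has a Birkhoff section and that $\alpha$ is branch-tight. Let $L_1$ be a link of closed orbits, possibly empty, such that $\pi_1(M\setminus L_1)$ is infinite. Then every closed orbit outside $L_1$ has infinite order in $\pi_1(M\setminus L_1)$.
\end{thm}

\begin{proof}
Suppose that a closed orbit $K$ has finite order in $\pi_1(M\setminus L_1)$. Let $L$ be the union of $K$, $L_1$ and the boundary of the section, and let $E$ and $\Sigma$ be as above. The group $\pi_1(E)$ maps onto $\pi_1(M\setminus L_1)$, and the peripheral subgroup of $K$ has finite image. If $\Sigma$ were a disk or an annulus, this peripheral subgroup would have index at most two, and $\pi_1(M\setminus L_1)$ would be finite. So $\chi(\Sigma)<0$. Let $L'$ be given by Lemma~\ref{prime}.

Let $Y$ be the universal cover of $M\setminus L_1$. A component $\tilde K$ of the preimage of $K$ is a circle. If $\pi_2(Y)\ne0$, put $Y_0=Y$. Otherwise $Y\cong\R^3$ by geometrization, and we put $Y_0=Y\setminus\tilde K$. In both cases $Y_0$ contains an embedded sphere that is nonzero in $H_2(Y_0)$. In the first case this follows from the sphere theorem, and in the second we take a sphere enclosing $\tilde K$.

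Among all such spheres transverse to the preimage $\tilde L'$ of $L'$, choose $S$ with the fewest intersection points. Compressing $S\setminus\tilde L'$ in $Y\setminus\tilde L'$ would give two spheres in $Y_0$, each with fewer intersection points, whose classes add up to $[S]$. So $S\setminus\tilde L'$ is incompressible, and it is $\pi_1$-injective by the loop theorem.

Since $\pi_1(M\setminus L_1)$ is residually finite, $S$ projects to an embedded sphere in some finite cover of $M\setminus L_1$. Complete this cover to a branched cover $p:N\to M$. The punctured sphere is $\pi_1$-injective in $N\setminus p^{-1}(L')$. The exterior of $p^{-1}(L')$ is irreducible, by Lemma~\ref{fibration} applied to $L'$. Since $p^{-1}(L')$ is branch-tight, Proposition~\ref{spheres} shows that $S$ meets it in at most two points.

By Lemma~\ref{prime}, $S$ bounds a ball in $N$ that meets $p^{-1}(L)$ in at most one arc. The ends of this arc lie on $S$, so the ball misses $p^{-1}(L_1)$ and lifts to a ball in $Y$ bounded by $S$. The lifted ball contains no closed component of the preimage of $L$, so it lies in $Y_0$. Hence $[S]=0$ in $H_2(Y_0)$, a contradiction.
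\end{proof}

Taking $L_1=\emptyset$ and using Theorem~\ref{tight} gives the following. No nondegeneracy is assumed.

\begin{cor}\label{infinite}
Suppose that $\pi_1(M)$ is infinite and that $X$ has a Birkhoff section. Then $\alpha$ is branch-tight if and only if no closed orbit has finite order.
\end{cor}

\section{Branched covers of the three-sphere}

When $\pi_1(M)$ is finite, every orbit has finite order and a different obstruction is needed. We find one in the linking numbers of braids.

\subsection{Branching over pure braids}

Let $B$ be the binding of the open book with disk pages that supports the tight structure on $S^3$. Identify $S^3\setminus B$ with $\R/\Z\times\C$, so that the pages are the planes $\{t\}\times\C$ and the circles $\R/\Z\times\{w\}$ are unlinked. A \emph{pure braid} $\mathcal B$ is a finite set of loops $x:\R/\Z\to\C$ with disjoint graphs. The linking number $\lk(x,y)$ of two strands is the winding number of $x-y$.

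The braid determines a transverse link $B\cup\mathcal B$. A contact branched cover along this link is supported by the lifted open book, and braids lift to braids; see \cite{Gir02} and \cite[\S3]{IK}. We call $\mathcal B$ branch-tight if $B\cup\mathcal B$ is.

\begin{prop}\label{ultra}
Any three strands $x,y,z$ of a branch-tight pure braid satisfy
\begin{equation}\label{ineq}
\lk(x,y)\geq\min\{\lk(x,z),\lk(y,z)\}.
\end{equation}
\end{prop}

\begin{proof}
First, linking numbers in a branch-tight pure braid are nonnegative. Indeed, the double cover along two strands $x,y$ is supported by an open book with annular page, whose monodromy is the $2\lk(x,y)$-th power of the right-handed Dehn twist. It is overtwisted if this power is negative \cite{HKM07}.

Put $a=\lk(x,z)$, $b=\lk(y,z)$ and $c=\lk(x,y)$. After a translation depending on $t$, we may assume $z\equiv0$. Take the $m$-fold cyclic cover along $B$, and then the $m$-fold cyclic cover along the lift of $z$. The result is again $S^3$ with its disk open book, now parametrized by $t\in\R/m\Z$. The strands $x$ and $y$ lift to their continuous $m$-th roots
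\[
x_j=\zeta^jx_0,\qquad y_j=\zeta^jy_0,\qquad \zeta=e^{2\pi i/m},\quad j\in\Z/m .
\]
These form a branch-tight pure braid. We have $x_j(t+1)=x_{j+a}(t)$ and $y_j(t+1)=y_{j+b}(t)$. Moreover,
\begin{equation}\label{sum}
\lk(x_i,x_j)=a\quad(i\neq j),\qquad \sum_j\lk(x_0,y_j)=mc,
\end{equation}
where the second equation holds because $\prod_j(x_0-y_j)=x-y$.

\emph{Case 1: if $a=b$, then $c\geq a$.} Advancing $t$ by one multiplies $x_0-y_j$ by $\zeta^a$. Hence $\lk(x_0,y_j)=a+mn_j$ for integers $n_j$, and $\sum_jn_j=c-a$ by \eqref{sum}. If $c<a$, some $n_j$ is negative. Taking $m>a$ then gives a negative linking number, which is impossible.

\emph{Case 2: if $a\neq b$, then $c\leq\min\{a,b\}$.} Take $m\geq2$ prime to $a-b$. The number $\lk(x_i,y_j)$ is unchanged when $(i,j)$ is increased by $(1,1)$ or by $(a,b)$. So it does not depend on $(i,j)$, and it equals $c$ by \eqref{sum}. Case 1, applied to the strands $x_0,x_1,y_0$, gives $a\geq c$. By symmetry, $b\geq c$.

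Finally, suppose that $c<\min\{a,b\}$. Case 2, with $x$ in the role of $z$, gives $b\leq c$. This contradiction proves \eqref{ineq}.
\end{proof}

An inequality of the same form, due to P\l oski \cite{Plo85}, holds for normalized intersection numbers of branches of plane curve singularities.

Suppose now that the pages are global surfaces of section for $X$, with $B$ a closed orbit. After a change of time, the flow on $S^3\setminus B$ is a smooth isotopy $h_t$ of $\C$ with $h_{t+1}=h_t\circ h_1$. For distinct points $u,v$ fixed by $h_n$, let $\ell(u,v)$ be $1/n$ times the winding number of $h_t(u)-h_t(v)$ over $[0,n]$. This does not depend on $n$. Finitely many points fixed by $h_n$ give a pure braid in the $n$-fold cyclic cover along $B$. So if $\alpha$ is branch-tight, any three distinct periodic points satisfy
\begin{equation}\label{ineq2}
\ell(u,v)\geq\min\{\ell(u,w),\ell(v,w)\}.
\end{equation}

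\begin{ex}[convex energy surfaces]\label{convex-ex}
For $\epsilon>0$, consider the strictly convex hypersurface
\[
|w_1|^2+|w_2|^2+\epsilon|w_2|^4=1
\]
in $\C^2$, with binding $B=\{w_1=0\}$ and coordinate $w_2$ on the pages. The isotopy $h_t$ rotates the circle $|w_2|=\rho$ at the rate $r(\rho)=1+2\epsilon\rho^2$. Choose $u,v$ with $0<|u|<|v|$ at which the rates are rational. Then
\[
\ell(0,u)=r(|u|)<r(|v|)=\ell(0,v)=\ell(u,v),
\]
which violates \eqref{ineq2}. So some branched cover along four closed orbits is overtwisted. This flow is integrable and has no hyperbolic orbit. Thus degenerate orbits of finite order cannot be allowed in Theorem~\ref{tight}, even on convex hypersurfaces arbitrarily close to the round sphere.
\end{ex}

\subsection{Overtwisted branching over horseshoes}

\begin{prop}\label{horseshoe}
In the setting above, suppose that a hyperbolic periodic point $z_0$ of $h_1$ has a homoclinic point, and that all its homoclinic points are transverse. Then $\alpha$ is not branch-tight.
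\end{prop}

\begin{proof}
Pass to an iterate $\psi$ of $h_1$ that fixes $z_0$ and has positive eigenvalues there. Let $W^u$ and $W^s$ be the unstable and stable curves of $z_0$.

\emph{Step 1: some homoclinic intersection has sign opposite to that of the intersection at $z_0$.} By transversality, there is a homoclinic point $q$ such that the arcs $I^u\subset W^u$ and $I^s\subset W^s$ from $z_0$ to $q$ meet only at their ends. Orient both curves from $z_0$ to $q$. Let $\Omega$ be the complementary region of $I^u\cup I^s$ that has a convex corner at $z_0$.

Suppose that the sign at $q$ equals the sign at $z_0$. Then $\Omega$ has a reflex corner at $q$, and $W^u$ passes into $\Omega$ there. The other branch of $W^u$ starts outside $\overline\Omega$. By the $\lambda$-lemma, the part of $W^u$ beyond $q$ accumulates on that branch, so it leaves $\Omega$. It can do so only by crossing $I^s$ in the direction opposite to its crossing at $q$. This proves the claim.

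\emph{Step 2: a horseshoe.} Along the orbit of a homoclinic point given by Step 1, the oriented tangent to $W^u$ returns to $z_0$ reversed. Apply the Birkhoff--Smale theorem \cite[\S6.5]{KH95} to this orbit. After replacing $\psi$ by an iterate, say $\psi=h_N$, we obtain a hyperbolic invariant set on which $\psi$ is conjugate to the full shift on $\{0,1\}$. The sequence of zeros corresponds to $z_0$. The sequence of ones corresponds to a fixed point $z_1$ that follows the homoclinic orbit once, and so has negative eigenvalues.

Let $r_i$ be the rotation number, in full turns, of the path $Dh_t(z_i)$ for $0\le t\le N$. By the signs of the eigenvalues,
\begin{equation}\label{parity}
r_0\in\Z,\qquad r_1\in\tfrac12+\Z .
\end{equation}

\emph{Step 3: linking numbers.} For $u\ne v$, let $\omega(u,v)$ be the change in the argument of $h_t(u)-h_t(v)$ over $[0,N]$, divided by $2\pi$. Multiply $\ell$ by $N$, so that $\ell(u,v)$ is the mean of $\omega$ along the $\psi$-orbit of the pair $(u,v)$. Put $c=\omega(z_0,z_1)=\ell(z_0,z_1)$.

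The function $\omega$ is continuous and symmetric. As two points come together, it tends to the winding of a tangent vector under $Dh_t$. So $\omega$ is bounded on pairs of points of the horseshoe. Also, given $\epsilon>0$, there are an integer $k$ and neighborhoods $U_i$ of $z_i$ such that, for any two distinct points of $U_i$, the mean of $\omega$ over $k$ successive iterates is within $\epsilon$ of $r_i$.

Let $x_n$ be the periodic point with code $0^n1^n$, and put $x_n'=\psi^n(x_n)$. For any neighborhoods of $z_0$ and $z_1$, all but a bounded number of the first $n$ iterates of $x_n$ lie in the first, and all but a bounded number of the next $n$ lie in the second. For $x_n'$ the two halves are exchanged. Hence, as $n\to\infty$,
\[
\ell(z_i,x_n)=\ell(z_i,x_n')\longrightarrow\frac{r_i+c}{2},\qquad \ell(x_n,x_n')\longrightarrow c .
\]

Suppose that $\alpha$ is branch-tight. Applying \eqref{ineq2} to $(u,v,w)=(x_n,x_n',z_i)$ gives $c\geq r_i$ for $i=0,1$. Applying it to $(z_0,x_n,z_1)$ then gives
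\[
\frac{r_0+c}{2}\geq\min\Bigl\{c,\frac{r_1+c}{2}\Bigr\}=\frac{r_1+c}{2}.
\]
So $r_0\geq r_1$, and by symmetry $r_0=r_1$. This contradicts \eqref{parity}.
\end{proof}

\subsection{The dichotomy}

\begin{thm}\label{main}
For a Kupka--Smale contact form $\alpha$ on a closed connected three-manifold $M$, the following are equivalent.
\begin{enumerate}
\item Every branched cover along every link of closed orbits is tight.
\item No hyperbolic orbit has finite order in $\pi_1(M)$.
\item Either no closed orbit has finite order in $\pi_1(M)$, or there are exactly two closed orbits.
\end{enumerate}
When these conditions hold, all the branched covers are universally tight.
\end{thm}

\begin{proof}
Condition (3) implies (2) by Theorem~\ref{two}. Condition (2) implies (1), and the last assertion, by Theorem~\ref{tight}. It remains to deduce (3) from (1).

\emph{Case 1: $\pi_1(M)$ is infinite.} The flow has a Birkhoff section by Theorem~\ref{birkhoff}, so Corollary~\ref{infinite} applies.

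\emph{Case 2: $\pi_1(M)$ is finite.} By Theorem~\ref{two}, it is enough to show that there is no hyperbolic orbit. The universal cover of $M$ is $S^3$. The lifted form is Kupka--Smale and branch-tight, and in particular it is tight. So we may assume that $M=S^3$.

Let $\mathcal P$ be as in Theorem~\ref{sphere-facts}(1), and let $B\in\mathcal P$ bound a disk leaf. Then $B$ is unknotted, and $\pi_1(S^3\setminus B)=\Z$. By Theorems~\ref{birkhoff} and~\ref{finite-order}, every other closed orbit has nonzero linking number with $B$. Any other member of $\mathcal P$ would miss the disk, so $\mathcal P=\{B\}$, and $B$ has index $3$. By Theorem~\ref{sphere-facts}(2), $B$ is the binding of an open book of disk-like global surfaces of section.

Suppose that there is a hyperbolic orbit. By Theorem~\ref{sphere-facts}(3) and the Kupka--Smale condition, it has a transverse homoclinic orbit. The resulting horseshoe contains a hyperbolic periodic point of the return map $h_1$ that has a homoclinic point. All its homoclinic points are transverse, so Proposition~\ref{horseshoe} contradicts (1).
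\end{proof}

\begin{remark}
A $C^\infty$-generic contact form is Kupka--Smale and has infinitely many closed orbits \cite{Iri15}. So a generic form is branch-tight if and only if it has no contractible periodic orbit. In particular, a generic contact form on a manifold with finite fundamental group has an overtwisted branched cover along closed orbits.
\end{remark}

\begin{remark}\label{open}
Two questions remain for forms that are not Kupka--Smale. When $\pi_1(M)$ is infinite, we do not know whether the Birkhoff section can be removed from Corollary~\ref{infinite}. On $S^3$, Example~\ref{convex-ex} shows that the answer cannot be phrased in terms of hyperbolic orbits alone. The resemblance between \eqref{ineq} and P\l oski's inequality suggests the following problem: \emph{is a tight contact form on $S^3$ branch-tight exactly when every link of closed orbits is the link of a plane curve singularity?}
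\end{remark}

\end{document}
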